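\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\numberwithin{equation}{section}

\title{Emergence of the Peakon in the Dynamics of Ripples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The initial value problem of Manna's equation for wind-driven ripples is
studied for profiles of any size with one corner. Pointwise conditions on the
initial profile decide whether the corner flattens, breaks in finite time, or
becomes the crest of a peakon, whose width is given explicitly. The peakon is
shown to be stable on a hypersurface which separates flattening from breaking.
The static compacton is unstable in every direction supported in its interior:
a disturbance of size $\epsilon$ produces a wave of height at least
$c\,\epsilon^{-4}$.
\end{abstract}

\section{Introduction}

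Peaked and compactly supported waves have been much studied since the papers of
Camassa and Holm \cite{CH} and of Rosenau and Hyman \cite{RH}. The
Camassa-Holm peakon is orbitally stable \cite{CS}, and asymptotically stable
among profiles of nonnegative momentum \cite{Molinet}, although its slope is
unstable \cite{NP}. In the family $m_t+um_x+bu_xm=0$, $m=u-u_{xx}$, orbital
stability under the same sign condition has recently been obtained for all
$b>1$ \cite{CQ}. For $b<1$ the numerical and spectral results point to
instability \cite{HS,CPKL}.

For {\it short waves}, Manna \cite{Manna} derived the equation
\begin{equation}\label{phys}
u_{xt}=-\frac{3g}{hc_0}\,u-uu_{xx}+u_x^2
\end{equation}
from a Green-Naghdi layer of depth $h$, under gravity $g$, whose surface is
driven by the wind at speed $c_0$. He found a peakon and a static compacton,
and he left two questions open. The first asks for the conditions under which
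the peakon dominates the initial value problem. The second asks whether the
peakon and the compacton are stable. We know of no later answer to either.

This paper answers the second question, and answers the first by a necessary
and sufficient condition in a class of profiles with one corner and of arbitrary
size. The proofs rest on a family of exact balance laws, one of which can be
continued through the corner.

\section{Model equation and fate of a peaked ripple}

We may assume $c_0>0$, since $u\mapsto-u(-x,t)$ changes its sign. The left is
then the upwind side. With $\gamma=3g/(hc_0)$, the substitution
$u\mapsto\gamma u(x,\gamma t)$ reduces (\ref{phys}) to
\begin{equation}\label{eq}
u_{xt}+uu_{xx}=u_x^2-u ,
\end{equation}
whose weak form is $(u_t+uu_x)_x=2u_x^2-u$. The peakons are
$P_\lambda(x-\lambda^2t)$, where
$$P_\lambda(z)=\lambda^2e^{-|z|/\lambda},\qquad\lambda>0 .$$
Up to translation and the scaling $u\mapsto L^2u(x/L,Lt)$, the compacton is
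$Q(x)=1-\cos x$ on $[0,2\pi]$, with $Q=0$ elsewhere.

We call a continuous profile $u_0$ {\it admissible} if
\begin{itemize}
\item it is $C^4$ on each of the closed intervals delimited by finitely many
break points $a_j$;
\item $u_0,\dots,u_0'''$ are $O(e^{\beta x})$ as $x\to-\infty$, for some
$\beta>0$;
\item $u_0''$ and $u_0'''$ are square integrable near $+\infty$.
\end{itemize}
Linear waves have the positive group velocity $1/k^2$, so the boundary
condition is that the fluid stays at rest at $x=-\infty$. Section 3 constructs
the unique such solution along the characteristics $dx/dt=u$. It is {\it global}
if it exists on the whole line, together with all its characteristics, for every
$t\ge0$.

Suppose that $0$ is the only break point. Let $q(t)$ be the characteristic
issued from it, and put
$$d(t)=u_x(q^-,t)-u_x(q^+,t),\qquad d_0=d(0).$$
The corner {\it persists} if the solution exists for all times on $x\le q(t)$,
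with finite slopes on both sides of $q(t)$. Otherwise it {\it breaks}: the slope
becomes unbounded in finite time, at the corner or upwind of it.

\begin{theorem}\label{T1}
Let $u_0$ be admissible, with the single break point $0$ and $d_0\ne0$.

{\rm(a)} If $d_0>0$ and $u_0''<1$ on $(-\infty,0^-]$, the corner persists and
flattens:
$$0<d(t)\le\frac{C}{1+t},\qquad
\int_0^\infty\!\!\int_{q(t)-R}^{q(t)}u_x^2\,dx\,dt\le CR\quad\hbox{for all }R>0 .$$

{\rm(b)} If $d_0>0$ and
\begin{equation}\label{cond}
u_0''<1\ \hbox{ on }(-\infty,0),\qquad u_0''(0^-)=1,\qquad u_0'''(0^-)>0,
\end{equation}
the corner persists. With $\lambda=1/u_0'''(0^-)$, the functions
$B_\pm(t)=u_x(q^\pm,t)\pm\lambda$ belong to $L^2(0,\infty)$, and
$$d(t)\to2\lambda,\qquad q(t)=\lambda^2t+o(\sqrt t\,).$$

{\rm(c)} In every other case the corner breaks.
\end{theorem}

The next result says when the peakon dominates. A set of times has {\it density
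one} if its part in $[0,T]$ has measure $T-o(T)$.

\begin{theorem}\label{T2}
In Theorem \ref{T1}, assume also that $u_0''<1$ on $(0,\infty)$. Then the
solution is global in cases {\rm(a)} and {\rm(b)}.

{\rm(i)} In case {\rm(b)}, put $A(t)=u(q(t),t)-\lambda^2$. For every $R>0$, as
$t\to\infty$,
\begin{equation}\label{conv}
u(q(t)+z,t)=P_\lambda(z)+A(t)+B_-(t)\,z+o(1)
\end{equation}
in $C^2[-R,0]$ and in $C^2[0,R]$. Along a set of times of density one, $A$ and
$B_-$ tend to zero, so that $u(q(t)+\cdot\,,t)\to P_\lambda$.

{\rm(ii)} Conversely, if the solution is global and $u(q(t_j)+\cdot\,,t_j)$
converges locally uniformly to a peakon along some sequence of times, then case
{\rm(b)} holds.
\end{theorem}

The height and the angle of the initial crest play no part in the selection of
$\lambda$. The shape converges at all times, and the exceptional set concerns
only the affine term in (\ref{conv}). We shall see that
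$A=2\lambda B_-+B_-^2-\dot B_-$, so this term also tends to zero at all times
after smoothing over any fixed time window. It vanishes identically if
$u_0=P_\lambda$ upwind of the corner.

Smooth profiles, and profiles whose curvature stays below the threshold, do not
produce a peakon elsewhere either.

\begin{theorem}\label{T3}
An admissible profile without break points gives a global solution if and only
if $u_0''<1$ everywhere. If $\sup u_0''<1$ and there is at most one break point,
with $d_0\ge0$, then no sequence $u(x_j+\cdot\,,t_j)$ converges locally uniformly
to a peakon.
\end{theorem}

Near a peakon, the three cases of Theorem \ref{T1} are a hyperplane and its two
sides.

\begin{theorem}\label{T4}
For $\Lambda>0$ there are $\epsilon_0,C>0$ with the following property. Let
$u_0=P_\Lambda+\phi$ be admissible, with the single break point $0$, and let
$$0<\epsilon:=|\phi'(0^-)-\phi'(0^+)|+\|\phi''\|_{H^2(-\infty,0)}
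+\|\phi''\|_{H^2(0,\infty)}\le\epsilon_0 .$$
Then case {\rm(a)}, {\rm(b)} or {\rm(c)} occurs according as $\phi''(0^-)$ is
negative, zero or positive. If $\phi''(0^-)=0$, the solution is global, Theorem
\ref{T2}{\rm(i)} holds without any sign condition downwind, and
\begin{gather*}
|\lambda-\Lambda|+\sup_{t\ge0}|d(t)-2\lambda|+\|B_\pm\|_{L^2(0,\infty)}\le C\epsilon,\\
\sup_{t\ge0,\ z\ne0}|u_{xx}(q(t)+z,t)-P_\lambda''(z)|\le C\epsilon|\ln\epsilon|^{1/2}.
\end{gather*}
\end{theorem}

The compacton behaves quite differently. Let $\ell(t)$ be the characteristic
issued from its downwind edge $x=2\pi$.

\begin{theorem}\label{T5}
Let $\phi\in C_c^\infty(0,2\pi)$, $\phi\not\equiv0$. There is $c>0$ such that,
for all sufficiently small $\epsilon\ne0$, the solution with $u_0=Q+\epsilon\phi$
satisfies
$$\sup_t\max_{0\le x\le\ell(t)}|u|\ge c\,\epsilon^{-4},\qquad
\sup_t\max_{0\le x\le\ell(t)}|u_x|\ge c\,\epsilon^{-2}.$$
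The suprema run over the lifespan of the solution on $x\le\ell(t)$.
\end{theorem}

The closest earlier results concern other equations. In terms of $n=1-u_{xx}$,
equation (\ref{eq}) gives $n_t+un_x=u_xn$, the transport law of the De Gregorio
and inviscid Proudman-Johnson equations. For those, Jia, Stewart and
\v Sver\'ak \cite{JSS} and Collot, Prange and Tan \cite{CPT} proved that small
perturbations of a sinusoidal steady state relax to an equilibrium. The
selection of the limit by the conserved derivative at a zero of the transported
field, which fixes $\lambda$ here, appears in their work. The functional
$\int n_x^2/n$ used below is the one that Lei, Liu and Ren \cite{LLR} found to
be conserved for the De Gregorio equation. A threshold on the initial curvature
is known for the reduced Ostrovsky equation \cite{GHJ,GP}, and changes of
variable from short wave equations to Klein-Gordon equations are standard
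\cite{GP,HNW,Sak}.

\section{Lagrangian context: a family of balance laws.}

Put $n=1-u_{xx}$ and $n_0=1-u_0''$. Let $X(\xi,t)$ be the characteristic with
$X(\xi,0)=\xi$, let $U$ and $W$ be the values of $u$ and $u_x$ on it, and let
$J=X_\xi$. A dot is the time derivative at fixed label $\xi$. Each break point
carries two labels $a_j^-<a_j^+$. The weak form requires $u_t+uu_x$ to be
continuous, so a corner moves along a characteristic.

Equation (\ref{eq}) and its $x$-derivative give
\begin{equation}\label{lag}
\dot W=W^2-U,\qquad \dot n=Wn,\qquad \dot J=WJ,\qquad\hbox{hence } n=n_0J .
\end{equation}
The jump $d_j=W(a_j^-)-W(a_j^+)$ obeys $\dot d_j=(W(a_j^-)+W(a_j^+))d_j$, so
$d_j=d_j(0)J(a_j^-)J(a_j^+)$. Therefore a solution which is smooth between the
characteristics issued from the $a_j$, and decays exponentially upwind,
satisfies
\begin{equation}\label{ode}
\dot J=WJ,\qquad
W=\int_{-\infty}^\xi(J-n_0J^2)\,d\xi'-\sum_{a_j^+\le\xi}d_j(0)J(a_j^-)J(a_j^+),
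\end{equation}
with $J=1$ at $t=0$.

The equation at the label $\xi$ involves only labels $\le\xi$. Restrict it to
$\xi\le R$, and let $J-1$ vary in the Banach space of piecewise $C^1$ functions
$f$ with norm $\sup e^{-\beta\xi}(|f|+|f_\xi|)$. Since
$J-n_0J^2=J(1-J)+u_0''J^2$, the system (\ref{ode}) is an ordinary differential
equation with a continuous polynomial right side. It has a unique maximal
solution, on an interval $[0,T(R))$, and $J>0$.

If $J$ is bounded on a finite time interval, then $e^{-\beta\xi}(|W|+|W_\xi|)$
is at most $C(1+\sup e^{-\beta\xi}|J-1|)$. Gronwall's lemma then bounds the
weighted norm of $J-1$, and next that of $J_\xi$. Thus
\begin{equation}\label{cont}
T(R)<\infty\quad\Longrightarrow\quad J\hbox{ and }W\hbox{ are unbounded above on }\xi\le R .
\end{equation}

Conversely, given a solution of (\ref{ode}), define
$$X=\xi+\int_{-\infty}^\xi(J-1)\,d\xi',\qquad u(X,t)=U=\dot X .$$
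Then $u_x=W$ and $u_{xx}=1-n_0J$. The quantity $\dot W-W^2+U$ vanishes at
$-\infty$ and has no jump at the $a_j$. Its $\xi$-derivative is
$$W(J-2n_0J^2)-2W(J-n_0J^2)+WJ=0 .$$
So (\ref{eq}) holds between the break points. It holds weakly across them
because $\dot U$ is continuous in $\xi$.

We turn to the balance laws. From $n_x=n_0'+n_0J_\xi/J$ we get
$(n_x)^{\displaystyle\cdot}=n(1-n)$. For any real $\mu$ put
\begin{equation}\label{GH}
G=u_x-\mu u_{xx},\qquad H=G_x=1-n+\mu n_x .
\end{equation}
We also allow the pair $G=n-1$, $H=n_x$, which we label $\mu=\infty$. In all
cases $\dot H=-nG$. On an interval of labels without break points where $n_0>0$,
set $dy=d\xi/n_0=dx/n$. Then
\begin{equation}\label{dirac}
G_y=nH,\qquad \dot H=-nG,
\end{equation}
so $(H^2)^{\displaystyle\cdot}+(G^2)_y=0$. The energy between two labels,
$E(t;\xi_1,\xi_2)=\int H^2dy$, therefore obeys
\begin{equation}\label{bal}
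E(t;\xi_1,\xi_2)+\int_0^tG(\xi_2,\tau)^2d\tau
=E(0;\xi_1,\xi_2)+\int_0^tG(\xi_1,\tau)^2d\tau .
\end{equation}
By monotone convergence this extends to endpoints where $n_0=0$, and to
$\xi_1=-\infty$ where $G=0$, whenever the initial energy is finite.

In the variables $(y,t)$ the function $\theta=\ln n$ solves
$\theta_{yt}=e^\theta-e^{2\theta}$, the Klein-Gordon equation with a Morse
potential. Formula (\ref{bal}) is Bogomolny's completion of squares \cite{Bog}
for that equation. Indeed $G=H=0$ on the left flank of $P_\lambda$ for
$\mu=\lambda$, and on its right flank for $\mu=-\lambda$. At distance $s$ from
the crest of $P_\lambda$, $n$ equals $n_\lambda(s)=1-e^{-s/\lambda}$.

\begin{lemma}\label{L1}
Let $s$ be the distance from a given point, measured to the left with
$\mu=\lambda$, or to the right with $\mu=-\lambda$. Suppose that
$0\le s_0<s<s_1$ is an interval without break points on which $n>0$, and that it
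carries the energy $E$. Then
$$\sup_{[s_0,s_1]}|n-n_\lambda|\le2|n-n_\lambda|(s_0)+\sqrt{2E/\lambda}+E/(2\lambda).$$
\end{lemma}

\noindent{\it Proof.} The difference $m=n-n_\lambda$ solves
\begin{equation}\label{m}
\lambda m_s+m=-H .
\end{equation}
Put $\bar m=\sup|m|$. Then $\int H^2ds\le E(1+\bar m)$, and the kernel
$\lambda^{-1}e^{-s/\lambda}$ has $L^2$ norm $(2\lambda)^{-1/2}$. Hence
$$\bar m\le|m(s_0)|+\sqrt{\frac{E(1+\bar m)}{2\lambda}}
\le|m(s_0)|+\sqrt{\frac E{2\lambda}}+\frac{\bar m}2+\frac E{4\lambda}.\qquad\Box$$

The energy can also be estimated from any two adjacent sides of a rectangle,
whatever the direction of the flux.

\begin{lemma}\label{L2}
Suppose that (\ref{dirac}) holds with finite energy on
$[\xi_1,\xi_2]\times[t_1,t_2]$, and that $\iint n\,dx\,dt\le k/4$ there, with $k$
a positive integer. For any $i,j\in\{1,2\}$,
$$\sup_{t_1\le t\le t_2}E(t;\xi_1,\xi_2)^{1/2}\le
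2^k\Big(E(t_i;\xi_1,\xi_2)^{1/2}+\|G(\xi_j,\cdot)\|_{L^2(t_1,t_2)}\Big).$$
\end{lemma}

\noindent{\it Proof.} Call the left side ${\cal H}$, and the two terms in
parentheses ${\cal H}_0$ and ${\cal G}_0$. Put
${\cal G}=\sup_\xi\|G(\xi,\cdot)\|_{L^2(t_1,t_2)}$. Both ${\cal H}$ and ${\cal G}$
are finite. Let first $k=1$, so that $\iint n^2dy\,dt\le1/4$. By (\ref{dirac}),
$$|H(y,t)-H(y,t_i)|\le{\cal G}\,\|n(y,\cdot)\|_{L^2(t_1,t_2)} ,$$
which gives ${\cal H}\le{\cal H}_0+{\cal G}/2$. In the same way
${\cal G}\le{\cal G}_0+{\cal H}/2$. Hence
${\cal H}+{\cal G}_0\le2({\cal H}_0+{\cal G}_0)$. For general $k$, cut
$[t_1,t_2]$ into $k$ intervals to which this applies, and iterate starting from
$t_i$. $\Box$

\begin{lemma}\label{L3}
If $n_0\le0$ on an interval $(\xi_1,\xi_2)$ without break points, then
$\int_0^{T(\xi_2)}J(\xi_1,t)\,dt\le2/(\xi_2-\xi_1)$.
\end{lemma}

\noindent{\it Proof.} Between the two characteristics $u_{xx}\ge1$, so their
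distance obeys $\dot r\ge W(\xi_1)r+r^2/2$. The positive function $J(\xi_1)/r$
therefore has derivative at most $-J(\xi_1)/2$. $\Box$

\section{Nonlinear dynamics of the corner.}

In this section and the next, $0$ is the only break point, and the subscripts
$\pm$ refer to the labels $0^\pm$. We go from upwind to downwind.

\paragraph{The upwind side.} There are three possibilities.

{\it First, $n_0>0$ on $(-\infty,0^-]$.} Then $n_0\ge c>0$ there. Taking $\mu=0$
and $\mu=\infty$ in (\ref{bal}) gives
\begin{equation}\label{flat}
\int_{\xi<0}\big((1-n)^2+n_x^2\big)dy\le C,\qquad
\int_0^tW(\xi,\tau)^2d\tau\le C\quad(\xi\le0^-).
\end{equation}
Since $(n-1-\ln n)_y=(n-1)n_x$, the function $n-1-\ln n$ is bounded. So $n$ and
$J$ stay between positive constants, and $T(0^-)=\infty$. The labels within
distance $R$ of the corner lie in $[-CR,0]$, and (\ref{flat}) gives the integral
bound of Theorem \ref{T1}(a).

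{\it Second, $n_0$ has a first zero $\xi_*\le0^-$, and $n_0'(\xi_*)=0$.} Let
$D>0$ bound $|n_0''|$ near $\xi_*$, so that $|n_0'(\xi)|\le D(\xi_*-\xi)$.
Taylor's formula at the point $\xi-n_0'(\xi)/D\le\xi_*$, where $n_0\ge0$, gives
$n_0'^2\le2Dn_0$. Hence the energy with $\mu=\infty$ is finite on
$(-\infty,\xi_*)$. But $G^2=1$ at $\xi_*$, so
$$E(t;-\infty,\xi_*)=E(0;-\infty,\xi_*)-t .$$
This forces $T(\xi_*)<\infty$.

{\it Third, $n_0$ has a first zero $\xi_*\le0^-$, and
$n_0'(\xi_*)=-1/\lambda<0$.} Take $\mu=\lambda$. Initially $H$ is $C^1$ and
vanishes at $\xi_*$, so $E_-(t):=E(t;-\infty,\xi_*)$ is finite at $t=0$. With
$B_-=W(\xi_*)-\lambda=G(\xi_*)$, the balance law gives
\begin{equation}\label{left}
E_-(t)+\int_0^tB_-^2\,d\tau=E_-(0),\qquad
\int_0^tG(\xi,\tau)^2d\tau\le E(0;-\infty,\xi)\quad(\xi\le\xi_*).
\end{equation}
By Lemma \ref{L1}, $n$ is bounded on $\xi\le\xi_*$, uniformly in time. Since
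$W=G+\lambda(1-n)$, it follows that
\begin{equation}\label{Jexp}
J\le e^{C(1+t)}\quad(\xi\le\xi_*),
\end{equation}
and $T(\xi_*)=\infty$. Moreover $J(\xi_*,t)=\exp(\lambda t+\int_0^tB_-)\to\infty$.
If $\xi_*<0$, then $n_0<0$ just to the right of $\xi_*$, and Lemma \ref{L3} gives
$T(0^-)<\infty$.

Thus $T(0^-)=\infty$ exactly under the curvature conditions of (a) and (b). In
both cases $J_-\ge c>0$.

\paragraph{The corner.} From $d=d_0J_-J_+$ we get
$(J_-/J_+)^{\displaystyle\cdot}=d_0J_-^2$, that is
$$J_+=\frac{J_-}{1+d_0\int_0^tJ_-^2},\qquad d=\frac{d_0J_-^2}{1+d_0\int_0^tJ_-^2}.$$
When $T(0^-)=\infty$, it follows that $T(0^+)=\infty$ if and only if $d_0\ge0$.
In case (a), $J_-$ stays between positive constants, so $d\le C/(1+t)$. In view
of (\ref{cont}), parts (a) and (c) of Theorem \ref{T1} are proved.

In case (b) we have $d-2\lambda=B_--B_+$ and $\dot d=(B_-+B_+)d$. The function
$$\Phi(d)=d-2\lambda-2\lambda\ln\frac d{2\lambda}\ \ge0$$
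thus satisfies $\dot\Phi=B_-^2-B_+^2$. Adding (\ref{left}) gives the identity on
which the stability of the peakon rests:
\begin{equation}\label{lyap}
E_-(t)+\Phi(d(t))+\int_0^tB_+^2\,d\tau=E_-(0)+\Phi(d_0)=:{\cal L}.
\end{equation}
So $B_\pm\in L^2(0,\infty)$, and $\Phi(d(t))$ has a limit. This limit is zero
because $d-2\lambda\in L^2$, and hence $d\to2\lambda$. This proves (b), except
for the formula for $q(t)$, which is obtained in Section 5. From
$|B_+|\le\lambda/2+B_+^2/(2\lambda)$ we also get
\begin{equation}\label{Jplus}
J_+(t)\le e^{{\cal L}/(2\lambda)}e^{-\lambda t/2}.
\end{equation}

\paragraph{The downwind side.} Suppose that $T(0^+)=\infty$, and put
$\nu=\max_{[0^+,1]}|n_0|$. Let $T\le\infty$ and $0<\delta\le1$ be such that
\begin{equation}\label{delta}
\delta\int_0^T(2J_++4\nu J_+^2)\,dt<\ln2,\qquad n_0>0\ \hbox{ on }[\delta,\infty).
\end{equation}
We claim that in the layer $0^+\le\xi\le\delta$, for $t<T$,
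\begin{equation}\label{layer}
J\le2J_+,\qquad|W-W_+|\le\delta(2J_++4\nu J_+^2).
\end{equation}
Indeed, as long as the first bound holds, (\ref{ode}) gives the second, and the
second gives $\ln(J/J_+)<\ln2$. Beyond the layer,
$W_\xi=J-n_0J^2\le1/(4n_0)$. By (\ref{cont}), $T(R)\ge T$ for every $R$.

The characteristics fill the line. For $n_0\to1$ at $+\infty$, so
$\int_{\xi>\delta}dy=\infty$, while $\int_{\xi>\delta}(1-n)^2dy<\infty$ by
(\ref{bal}) with $\mu=0$. Since $2n\ge1-(1-n)^2$, the length
$\int_{\xi>\delta}n\,dy$ is infinite.

If $n_0>0$ on $(0,\infty)$, then (\ref{delta}) can be met for each finite $T$.
So the solution is global, as stated in Theorem \ref{T2}. In case (a), $n\ge c>0$
upwind of the corner. This inequality passes to locally uniform limits in the
sense of distributions, and it fails for every peakon. This proves Theorem
\ref{T2}(ii).

\paragraph{Proof of Theorem \ref{T3}.} A smooth profile is covered by the above
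with $d_0=0$. If $n_0>0$ the solution is global. If $n_0$ has a zero, place the
origin to the right of it; then $T(0^-)<\infty$.

Now let $\inf n_0>0$ and $d_0\ge0$. Since $\dot d=W_-^2-W_+^2$ and $d\ge0$, we
have $\int_0^tW_+^2\le d_0+\int_0^tW_-^2$. So the energy with $\mu=0$ is bounded
on both sides. As $1/n\le2+(1-n)^2/n$, the integral of $1/n$ over any interval of
unit length in $x$ is bounded, uniformly in time.

Suppose that $u(x_j+\cdot\,,t_j)\to P_\lambda$. The translated nonnegative
measures $1-u_{xx}$ then converge weakly. On $I_p=[2^{-p},2^{1-p}]$, $p\ge1$,
this gives $\limsup_j\int_{I_p}n\le C4^{-p}$. By the Cauchy-Schwarz inequality,
$\liminf_j\int_{I_p}n^{-1}\ge1/C$. Summing over $p$ contradicts the bound. $\Box$

\section{Asymptotic dynamics: emergence of the peakon.}

We assume case (b), and (\ref{delta}) with $T=\infty$. By (\ref{Jplus}), such a
$\delta$ exists under the hypotheses of Theorem \ref{T2}. We take $\mu=\lambda$
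upwind and $\mu=-\lambda$ downwind, and $s=|x-q(t)|$.

\paragraph{Uniform bounds.} Put $\delta'=\delta+\max_{[0^+,\delta]}|n_0|$. At the
edge of the layer,
$$G(\delta,t)=B_++(W(\delta,t)-W_+)-\lambda n_0(\delta)J(\delta,t).$$
By (\ref{lyap}), (\ref{Jplus}) and (\ref{layer}), its norm in $L^2(0,\infty)$ is
at most ${\cal L}^{1/2}+C\delta'$. Hence, for all $\xi\ge\delta$ and $t\ge0$,
\begin{equation}\label{right}
E(t;\delta,\xi)+\int_0^tG(\xi,\tau)^2d\tau\le
{\cal E}:=E(0;\delta,\infty)+({\cal L}^{1/2}+C\delta')^2<\infty .
\end{equation}
In the layer, $|n|+s\le2\delta'J_+$. Lemma \ref{L1}, applied upwind and beyond
the layer, now gives
\begin{equation}\label{unif}
\sup_{t\ge0,\ x\ne q(t)}|n-n_\lambda|\le C(\delta'+{\cal E}^{1/2}+{\cal E}).
\end{equation}
These constants $C$ depend only on upper bounds for $\lambda$, $1/\lambda$,
${\cal L}$ and $\nu$. In particular $|u_{xx}|\le C_0$ off the corner, for some
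$C_0$.

\paragraph{Proof of Theorem \ref{T4}.} We have $d_0=2\Lambda+O(\epsilon)$,
$n_0=n_\Lambda-\phi''$ and $|\phi''|+|\phi'''|\le C\epsilon$. If $\phi''(0^-)>0$,
then $n_0(0^-)<0$ and case (c) holds. If $\phi''(0^-)\le0$, then
$n_0\ge c\min(1,|\xi|)$ for $\xi<0$. This gives case (a) when $\phi''(0^-)<0$,
and case (b) with $\lambda=\Lambda+O(\epsilon)$ when $\phi''(0^-)=0$.

In the last case, the initial $H$ has $H^1$ norm $O(\epsilon)$ on each half-line.
It vanishes at $0^-$, so $H^2\le C\epsilon^2|\xi|$ upwind. Thus
$E_-(0)\le C\epsilon^2$ and ${\cal L}\le C\epsilon^2$. The first estimate of the
theorem follows from (\ref{left}) and (\ref{lyap}).

Take $\delta=C_1\epsilon$, with $C_1$ so large that $n_0\ge n_\Lambda/2$ on
$[\delta,\infty)$. For small $\epsilon$, (\ref{delta}) holds with $T=\infty$. So
the solution is global and the whole of this section applies. Finally
$\delta'\le C\epsilon$ and $E(0;\delta,\infty)\le C\epsilon^2|\ln\epsilon|$, and
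(\ref{unif}) is the second estimate. $\Box$

\paragraph{Convergence of the curvature.} We show that convergence spreads
outward from the crest. Fix one side. At $s=0$ we have $n\to0$, since $n_-=0$ and
$n_+=n_0(0^+)J_+$. Let $S\ge0$ be the supremum of the $s_1$ for which
$n\to n_\lambda$ uniformly on $0\le s\le s_1$. Suppose that $S<\infty$, and put
$$\kappa=\tfrac14\lambda e^{-S/\lambda},\qquad\rho=\kappa/(2C_0).$$
By dominated convergence,
$\limsup_{t\to\infty}\int_0^{S+2\rho}|u_{xx}|\,ds\le\lambda-3\kappa$. So for all
$t\ge t_0$, with $t_0$ large, and for $s\le S+2\rho$,
\begin{equation}\label{slope}
u_x\ge B_-+2\kappa\ \hbox{ (upwind case)},\qquad
u_x\le B_+-2\kappa\ \hbox{ (downwind case)}.
\end{equation}
Increase $t_0$ so that
$$\exp\Big(\frac1{4\kappa}\int_{t_0}^\infty B_\pm^2\,dt\Big)<\frac{S+2\rho}{S+\rho}.$$
The distance $r$ from a characteristic to the crest has $\dot r/r$ equal to the
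mean of $u_x$ between them. We use (\ref{slope}), the inequality
$|B_\pm|\le\kappa+B_\pm^2/(4\kappa)$, and continuity. If $r(t)\le S+\rho$ at a
time $t\ge t_0$, they give
\begin{equation}\label{trap}
r(\tau)\le(S+2\rho)\,e^{-\kappa|t-\tau|},
\end{equation}
for $t_0\le\tau\le t$ upwind, and for $\tau\ge t$ downwind. So the area between
this characteristic and the crest, over these times, is at most
$(S+2\rho)/\kappa$. As $n\le1+C_0$, Lemma \ref{L2} can be used there with a fixed
$k$. Let $\xi_t$ be the label which is at distance $S+\rho$ at time $t$.

{\it Upwind}, Lemma \ref{L2} on $[\xi_t,0^-]\times[t_0,t]$ gives
$$E(t;\xi_t,0^-)^{1/2}\le2^k\Big(E(t_0;\xi_t,0^-)^{1/2}+\|B_-\|_{L^2(t_0,\infty)}\Big).$$
By (\ref{trap}) at $\tau=t_0$, $\xi_t\to0$ as $t\to\infty$, so the first term on
the right tends to zero. Letting then $t_0\to\infty$, we find
$E(t;\xi_t,0^-)\to0$. By Lemma \ref{L1}, $n\to n_\lambda$ uniformly on
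$[0,S+\rho]$. This contradicts the definition of $S$.

{\it Downwind}, let $\Xi$ be the set of labels $\xi\ge\delta$ such that
$J(\cdot,\tau)\to0$ uniformly on $[0^+,\xi]$ as $\tau\to\infty$. It contains
$\delta$ by (\ref{layer}). Any fixed element of $\Xi$ is smaller than $\xi_t$ for
large $t$, and $\xi_t\in\Xi$ by (\ref{slope}) and (\ref{trap}). By (\ref{bal})
and (\ref{right}), the limit
$$F(\xi)=\lim_{\tau\to\infty}E(\tau;\delta,\xi)$$
exists, and it is nondecreasing and bounded. Given $\eta\in(0,1)$, choose
$\xi_0\in\Xi$ with $F(\xi_0)\ge\sup_\Xi F-\eta^2$. Apply Lemma \ref{L2} on
$[\xi_0,\xi_t]\times[t,\tau]$, starting from the final time, and let
$\tau\to\infty$:
$$E(t;\xi_0,\xi_t)^{1/2}\le2^k\big(\eta+\|G(\xi_0,\cdot)\|_{L^2(t,\infty)}\big).$$
The last norm tends to zero. On the labels $[0^+,\xi_0]$, both $n$ and $s$ tend
to zero uniformly. Lemma \ref{L1} therefore gives
$\limsup_{t\to\infty}\sup_{[0,S+\rho]}|n-n_\lambda|\le C\eta$, with $C$
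independent of $\eta$. This is again a contradiction.

So $S=\infty$ on both sides. We integrate twice from the crest and use
$B_+-B_-=2\lambda-d\to0$. The result is (\ref{conv}).

\paragraph{Position of the crest.} The rest of this section uses only the upwind
side, and so needs no assumption downwind. All norms in $x$ are taken over
$x<q(t)$. Put $V=U-\lambda W$. From (\ref{lag}) and (\ref{GH}),
\begin{equation}\label{V}
V_\xi=JG,\qquad\dot G=WG-V,\qquad
(JG^2)^{\displaystyle\cdot}+(V^2)_\xi=3JWG^2 .
\end{equation}
Let $M(t)=1+\|G\|_2^2$. By (\ref{left}) and the bound on $n$, $\|H\|_2\le C$. By
(\ref{m}) and Young's inequality, $\|u_{xx}\|_2\le C$. Since
$\|G\|_\infty^2\le2\|G\|_2\|H\|_2$ and $u_x=G+\lambda u_{xx}$,
\begin{equation}\label{interp}
\|G\|_\infty+\|u_x\|_\infty\le CM^{1/4},\qquad\|u_x\|_2\le CM^{1/2}.
\end{equation}
Integration of the last identity in (\ref{V}) then gives
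\begin{equation}\label{Mdot}
\dot M\le CM^{5/4},\qquad
\int_{t_1}^{t_2}V(\xi,t)^2dt\le M(t_1)+C\int_{t_1}^{t_2}M^{5/4}dt .
\end{equation}
Moreover $M$ is bounded on average. We have $E(0;-\infty,\xi)\le Ce^{2\beta\xi}$,
$J\le C/n_0$ and $n_0\ge c\min(1,|\xi|)$. So (\ref{left}) and (\ref{Jexp}) give
\begin{equation}\label{Mav}
\int_0^TM\,dt\le T+C\int_{-\infty}^0e^{2\beta\xi}
\min\big(n_0^{-1},e^{C(1+T)}\big)\,d\xi\le C(1+T).
\end{equation}
Since $(M^{3/4})^{\displaystyle\cdot}\le CM$, it follows that $M\le C(1+t)^{4/3}$,
and so $|B_-|\le C(1+t)^{1/3}$. The first equation of (\ref{lag}) at the crest
reads
$$\dot q-\lambda^2=A=2\lambda B_-+B_-^2-\dot B_- .$$
As $B_-\in L^2$, we have $\int_0^tB_-=o(\sqrt t\,)$. Hence
$q=\lambda^2t+o(\sqrt t\,)$, and Theorem \ref{T1} is complete.

\paragraph{Height of the crest.} It remains to control
$$V_-=A-\lambda B_-=\lambda B_-+B_-^2-\dot B_- .$$
Its local time averages are small, so the task is to exclude rapid oscillations.
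Fix $N\ge1$ and put $L=N^2$. Call a time $t$ {\it good} if $M(t)\le N$ and the
mean of $M$ over $I=[t,t+L+1]$ is at most $N$. By (\ref{Mav}) and Chebyshev's
inequality, the other times have upper density at most $C/N$.

Let $t$ be good. Below, $C_N$ denotes constants independent of $t$ and $\xi$.
From $(M^{3/4})^{\displaystyle\cdot}\le CM$ we get $M\le C_N$ on $I$. By
(\ref{interp}) and (\ref{Mdot}), the quantities
$$|W|,\quad|G|,\quad\int_{\xi<0}J(W^2+G^2)\,d\xi,\quad
\|V(\xi,\cdot)\|_{L^2(I)},\quad\|\dot G(\xi,\cdot)\|_{L^2(I)}$$
are at most $C_N$ on $I$. Also
$J(\xi,\tau)\le e^{C_N|\tau-\tau'|}J(\xi,\tau')$ for $\tau,\tau'\in I$.

For $0<\eta<1$ write $f^\eta(\tau)=f(\tau+\eta)$ and $\Delta f=f^\eta-f$. For
$t\le\tau\le t+L$,
\begin{equation}\label{diffs}
|\Delta G|\le C_N\eta^{1/2},\qquad
|\Delta J|\le C_N\eta^{1/2}J(\xi,t)\|W(\xi,\cdot)\|_{L^2(I)} .
\end{equation}
The first two identities in (\ref{V}) give
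$$\big(J(\Delta G)^2\big)^{\displaystyle\cdot}+\big((\Delta V)^2\big)_\xi
=JW(\Delta G)^2+2J\,\Delta G\,\Delta(WG)+2G^\eta\,\Delta V\,\Delta J .$$
Integrate over $\xi<0$ and $t\le\tau\le t+L$. In the first two terms on the
right, bound one factor $\Delta G$ by (\ref{diffs}). What remains is quadratic in
$W$ and $G$, so these terms contribute at most $C_N\eta^{1/2}$. By the
Cauchy-Schwarz inequality in time, the third contributes at most
$$C_N\eta^{1/2}\int_{\xi<0}J(\xi,t)\,\|G(\xi,\cdot)\|_{L^2(I)}\|W(\xi,\cdot)\|_{L^2(I)}\,d\xi
\le C_N\eta^{1/2}.$$
At the initial time $\tau=t$,
$$\int_{\xi<0}J(\Delta G)^2d\xi\le2M(t)+2e^{C_N\eta}M(t+\eta)\le4N+C_N\eta .$$
So there is $\eta_N\in(0,1)$ such that $\int_t^{t+L}(\Delta V_-)^2d\tau\le5N$ for
all good $t$ and all $\eta\le\eta_N$.

Put $\bar V(\tau)=\eta_N^{-1}\int_0^{\eta_N}V_-(\tau+\eta)\,d\eta$. Then
$\int_t^{t+L}(V_--\bar V)^2d\tau\le5N$. The expression of $V_-$ in terms of
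$B_-\in L^2$ shows that $\bar V\in L^2(0,\infty)$. Hence
$\int_t^{t+L}V_-^2\,d\tau\le6N$ for all large good $t$. Averaging over $t$ gives
$$\limsup_{T\to\infty}\frac1T\int_0^T\min(1,V_-^2)\,dt\le\frac CN+\frac{6N}L=\frac{C+6}N .$$
Since $N$ is arbitrary, $\psi=\min(1,V_-^2+B_-^2)$ has time average zero.

We finish by the lemma of Koopman and von Neumann \cite{KvN}. The function
$\chi(t)=\sup_{T\ge t}T^{-1}\int_0^T\psi$ decreases to zero, and the set
$\{\psi>\chi^{1/2}\}$ has measure at most $T\chi(T)^{1/2}$ in $[0,T]$. Outside
this set $V_-$ and $B_-$ tend to zero, and so does $A$. Theorem \ref{T2} is
proved.

\section{Instability of the compacton.}

We prove Theorem \ref{T5}. For small $\epsilon$, $n_0=1-\cos x-\epsilon\phi''$
is positive on $(0,2\pi)$. Let $a$ be the left end of the support of $\phi$, and
$x_a(t)=X(a,t)$. Since (\ref{ode}) is closed on the labels $\xi\le a$, we have
$u=Q$ on $x\le x_a(t)$, and $x_a(t)$ increases to $2\pi$.

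For $\mu=\infty$, the flux $G^2$ equals $1$ at both labels $0^+$ and $2\pi^-$. So
$$K=\int_0^{\ell(t)}\frac{n_x^2}n\,dx=4\int_0^{\ell(t)}(\sqrt n\,)_x^2\,dx$$
is conserved. Write $\sqrt{n_0}=f_0+f_1$ with $f_0=\sqrt2\sin(x/2)$. Here $f_1$
has compact support and is $O(\epsilon)$ in $C^1$. Since $\int_0^{2\pi}n_0=2\pi$
and $4f_0''+f_0=0$,
$$K-2\pi=\int_0^{2\pi}(4f_1'^2-f_1^2)\,dx<\omega:=C\epsilon^2 .$$

Suppose first that $T(2\pi^-)<\infty$. Then $u_x$ is unbounded, by (\ref{cont}).
If $\ell$ were bounded, then $0\le n\le K\ell/4$ would bound $u_x$ on
$[0,\ell]$. So $\ell$ is unbounded on a finite time interval, and so is
$u(\ell,t)=\dot\ell$. The theorem holds in this case.

Suppose now that $T(2\pi^-)=\infty$. Let $w(t)=W(2\pi^-,t)$ be the slope at the
edge, and put $r=\ell-x_a$. By (\ref{lag}), and by integration of $u_{xx}=1-n$,
\begin{equation}\label{edge}
\sigma(t):=\ell+w-2\pi=\int_0^tw^2d\tau,\qquad
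w=\sin x_a+r-\int_{x_a}^{\ell}n\,dx .
\end{equation}
As $x_a+\sin x_a\le2\pi$ and $n\ge0$, it follows that $\sigma\le2r$.

The edge does not stay at rest. Indeed $w(0)=0$, and the weak form of (\ref{eq})
gives
$$\ddot w(0)=-\int_0^{2\pi}(2u_0'^2-u_0)\,dx
=\epsilon\int(1+4\cos x)\phi\,dx-2\epsilon^2\int\phi'^2dx .$$
This is nonzero for all small $\epsilon\ne0$. Hence $r\ge r_1:=\sigma(1)/2>0$ for
$t\ge1$.

The unperturbed part $[0,x_a]$ carries the energy
$\int_0^{x_a}(1+\cos x)\,dx\to2\pi$. So for large $t$ the part $[x_a,\ell]$
carries less than $\omega$. Since $n(\ell^-)=0$, the Cauchy-Schwarz inequality
gives
\begin{equation}\label{nsmall}
n\le\omega(\ell-x)/4\qquad(x_a\le x<\ell).
\end{equation}
Assume that $r\le2/\omega$ for all large $t$. Then (\ref{edge}) and
(\ref{nsmall}) give $w\ge\sin x_a+3r/4\ge r_1/2$ for large $t$. So
$\sigma\to\infty$, which contradicts $\sigma\le2r$.

There are therefore arbitrarily large times at which $r>2/\omega$. At such a time
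(\ref{nsmall}) gives $u_{xx}\ge1/2$ on $(\ell-2/\omega,\ell)$. Across this
interval $u_x$ varies by at least $1/\omega$, and
$$u(\ell)-2u(\ell-1/\omega)+u(\ell-2/\omega)\ge1/(2\omega^2).$$
Thus $\max|u_x|\ge1/(2\omega)$ and $\max|u|\ge1/(8\omega^2)$. With
$\omega=C\epsilon^2$, this proves Theorem \ref{T5}.

\section{Conclusion and final comments on peaked ripples.}

In the variables of (\ref{phys}), the critical curvature is $3g/(hc_0)$. Consider
a sharp crest with subcritical curvature downwind. It becomes a peakon exactly
when the curvature, followed from upwind, first reaches the critical value at the
crest, and reaches it transversally. The width is then
$\lambda=u_0''(0^-)/u_0'''(0^-)$. The peakon thus lies on the threshold between
flattening and breaking, and on this threshold it attracts profiles of any size.

Some downwind condition is needed in Theorem \ref{T2}. The function $J_+$ does
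not depend on the curvature downwind. By Lemma \ref{L3}, the solution is not
global if $u_0''\ge1$ on $(0,R)$ with $R\int_0^\infty J_+dt>2$.

The results have three limitations. First, we have not shown that the exceptional
set of times in Theorem \ref{T2} can be removed. The balance laws do not control
the very long waves which may overtake the crest from upwind. Second, the
convergence is local around the crest, and the radiation far from it is not
described. Third, profiles with several corners are not classified, nor are
profiles whose only break point has $d_0=0$, beyond Theorem \ref{T3}.

Finally, all the statements concern the model (\ref{phys}). Once a wave breaks,
or grows as in Theorem \ref{T5}, it may leave the small amplitude regime in which
the model was derived.

\end{document}
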